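\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp $L^p$ estimates for fully coupled FBSDEs with jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} For every $1<p<\infty$ we find the exact condition on the Lipschitz constants under which fully coupled forward-backward stochastic differential equations (FBSDEs) with jumps and random coefficients are well posed in $L^p$ on small time intervals. It involves Burkholder's constant $p^*-1$, and it distinguishes finite from infinite L\'evy measures. For a deterministic terminal function, the moment estimates of Li and Wei are proved for all $p\ge2$ under the smallness condition of the $L^2$ theory alone. On arbitrary time intervals we show, under structural conditions but without any smallness, that $L^2$ stability implies $L^p$ stability for some $p>2$. Under a strong monotonicity condition we compute the critical exponent.

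\section{Introduction}

Nonlinear backward stochastic differential equations (BSDEs) go back to Pardoux and Peng \cite{PP}, and their version with Poisson jumps to Tang and Li \cite{TL}. Fully coupled forward-backward systems (FBSDEs) can be solved in $L^2$ on small time intervals by a contraction argument (Antonelli \cite{An}, Delarue \cite{De}). On arbitrary intervals one uses a monotonicity condition (Hu and Peng \cite{HP}, Peng and Wu \cite{PW}, and Wu \cite{Wu} for jumps) or a decoupling field (Ma, Wu, Zhang and Zhang \cite{MWZZ}).

Control problems and games require higher moments. These are delicate once the diffusion coefficient $\sigma$ or the jump coefficient $h$ depends on the martingale integrands $(z,k)$ of the backward equation. Write $L_\sigma$, $L_h$ and $L_\Phi$ for the Lipschitz constants of $\sigma$ in $z$, of $h$ in $k$, and of the terminal function $\Phi$.

Li and Wei \cite[Theorem 3.4]{LW} proved $L^p$ estimates, $p\ge2$, for systems with jumps on small intervals. They take $\Phi$ deterministic, and $h$ independent of $k$ and bounded in $z$. The Lipschitz constants of $\sigma$ and $h$ in $z$ must lie below an unspecified threshold, which in their proof depends on $p$. For Brownian systems there are related results by Hu, Ji and Xue \cite{HJX} under a smallness condition, by Xie and Yu \cite{XY} under different assumptions of monotonicity type, and in the scalar case in \cite[Theorem 8.3]{MWZZ}. The most explicit general result we know is due to Yong \cite[Theorem 2.3]{Yo}; see also Zhou \cite[Section 4]{Zh}. It requires $c_pL_\sigma L_\Phi<1$, where $c_p$ is built from Burkholder--Davis--Gundy (BDG) constants and exceeds $4$ for every $p>2$, although $L_\sigma L_\Phi<1$ suffices for $p=2$. Yong asked whether an $L^2$-solution is an $L^p$-solution for some $p>2$. Meng and Yang \cite{MY} gave a positive answer on arbitrary intervals when $L_\sigma$ is sufficiently small, and Zheng and Shi \cite{ZS} carried their argument over to systems with jumps.

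Our main purpose is to replace ``sufficiently small'' by the exact condition. Let $\lambda$ be the L\'evy measure on the mark space $E$, let $p^*=\max(p,p/(p-1))$, and put
\begin{equation}\label{gamma}
\gamma_p=\begin{cases}(p^*-1)\max(L_\sigma,L_h)&\text{if }\lambda(E)=\infty,\\
\max\big((p^*-1)L_\sigma,\,L_h\big)&\text{if }\lambda(E)<\infty.\end{cases}
\end{equation}
We prove that $\gamma_pL_\Phi<1$ implies well-posedness in $L^p$ on small intervals, for all $1<p<\infty$, in all dimensions and with all coefficients random (Theorem \ref{small}). Whenever $\gamma_pL_\Phi\ge1$ there is a counterexample (Theorem \ref{sharp}). We assume here that $h$ does not depend on $z$ if $p>2$, and that $\sigma$ does not depend on $k$ if $p<2$; both restrictions are necessary. For deterministic $\Phi$ the situation is better: the estimates of Li and Wei hold for every $p\ge2$ under one sharp condition which does not involve $p$ (Theorem \ref{det}).

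On arbitrary intervals we answer Yong's question without any smallness assumption. For Brownian systems, $L^2$ stability always implies $L^p$ stability for some $p>2$. With jumps this remains true under structural conditions (Theorem \ref{gehring}), but it is false if $h$ may depend on $z$ (Remark \ref{cross}). For systems which are strongly monotone in $(y,z,k)$ we find the critical exponent, which does not depend on the time horizon (Theorem \ref{mono}).

The results are modelled on the $L^p$ theory of the planar Beltrami equation \cite{AIS}, and several tools are borrowed. The constant $p^*-1$ comes from the inequality of Burkholder \cite{Bu84,Bu91} and Wang \cite{Wa}. The counterexamples are built from a version of Burkholder's extremal martingale, whose counterpart for elliptic equations is the staircase laminate of Faraco \cite{Fa}. The improvement of the exponent follows Gehring \cite{Ge} and Dol\'eans-Dade and Meyer \cite{DM}. Iterating on the martingale part of the backward equation is close to the approach of Casserini and Liang \cite{CL}.

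Section 2 contains the setting and the martingale tools. In Section 3 we treat first arbitrary and then small time intervals.

\section{Preliminaries}

Let $B$ be a $d$-dimensional Brownian motion, and $\mu$ an independent Poisson random measure on $\R^+\times E$, $E=\R^l\setminus\{0\}$, with $\sigma$-finite intensity $ds\,\lambda(de)$. We write $\tilde\mu$ for the compensated measure, $(\F_s)$ for the completed natural filtration, and $\E_s=\E[\,\cdot\mid\F_s]$. The Brownian case is $\lambda=0$, where we set $L_h=0$. Fix a bounded function $\rho\ge0$ in $L^2(\lambda)$, for instance $1\wedge|e|$ for a L\'evy measure. For a function $k$ on $E$ put
\[
|k|_\lambda=\Big(\int_E|k|^2d\lambda\Big)^{1/2},\qquad |k|_\rho=\int_E\rho|k|\,d\lambda .
\]

We work on an interval $[t,T]$ of length $\delta$. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$, and $X^*=\sup_{t\le s\le T}|X_s|$. For predictable integrands we write
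\[
I_s(z,k)=\int_t^sz\,dB+\int_t^s\!\!\int_Ek\,d\tilde\mu,\qquad
\|(z,k)\|_p=\Big\|\Big(\int_t^T|z|^2ds+\int_t^T\!\!\int_E|k|^2d\mu\Big)^{1/2}\Big\|_p .
\]
For $1<p<\infty$, the BDG and Doob inequalities make $\|(z,k)\|_p$, $\|I_T(z,k)\|_p$ and $\|I(z,k)^*\|_p$ equivalent. Every martingale $N$ on $[t,T]$ has the form $N_t+I(z,k)$ \cite[III.4.34]{JS}.

The letter $C$ denotes constants which depend only on $p,\lambda,\rho$, an upper bound for $\delta$, and the constants in the assumptions. The letter $\eps$ denotes quantities of the same kind which also depend on $\delta$ and tend to $0$ with $\delta$.

\subsection{Fully coupled FBSDEs with jumps}

The unknown $\Theta=(X,Y,Z,K)$ takes values in $\R^n\times\R^m\times\R^{m\times d}\times\R^m$. With $\theta_s=(X_{s-},Y_{s-},Z_s,K_s)$, the system is
\begin{equation}\label{fbsde}
\left\{\begin{aligned}
dX_s&=\big(b(s,\theta_s)+b^0_s\big)ds+\big(\sigma(s,\theta_s)+\sigma^0_s\big)dB_s+\int_E\big(h(s,\theta_s,e)+h^0_s(e)\big)\tilde\mu(ds\,de),\\
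dY_s&=-\big(g(s,\theta_s)+g^0_s\big)ds+Z_s\,dB_s+\int_EK_s(e)\,\tilde\mu(ds\,de),\\
X_t&=\zeta,\qquad Y_T=\Phi(X_T)+\xi .
\end{aligned}\right.
\end{equation}
Here $h(s,\theta,e)$ stands for $h(s,x,y,z,k(e),e)$. The coefficients are random and predictable, $\zeta$ is $\F_t$-measurable, and $\Phi,\xi$ are $\F_T$-measurable. Without loss of generality, $b,\sigma,h,g,\Phi$ vanish at the origin, their values there being part of the \emph{datum} $D=(\zeta,\xi,b^0,g^0,\sigma^0,h^0)$. A hat denotes the difference of two arguments or of the corresponding values. We always assume:
\begin{description}
\item[(A2.1)] Uniformly in $(\omega,s,e)$,
\[
\begin{aligned}
|\hat b|+|\hat g|&\le L(|\hat x|+|\hat y|+|\hat z|+|\hat k|_\rho),&
|\hat\sigma|&\le L(|\hat x|+|\hat y|+|\hat k|_\rho)+L_\sigma|\hat z|,\\
|\hat h(e)|&\le L\rho(e)(|\hat x|+|\hat y|+|\hat z|)+L_h|\hat k(e)|,&
|\hat\Phi|&\le L_\Phi|\hat x|.
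\end{aligned}
\]
\end{description}
This contains the setting of \cite[Theorem 3.4]{LW}. For $p\ne2$ we define $\gamma_p$ by \eqref{gamma}. For $p=2$ we let $\gamma_2$ be a constant such that
\[
|\hat\sigma|^2+|\hat h|_\lambda^2\le\gamma_2^2\big(|\hat z|^2+|\hat k|_\lambda^2\big)\quad\text{whenever }\hat x=\hat y=0 .
\]
If $\sigma$ does not depend on $k$ and $h$ does not depend on $z$, one can take $\gamma_2=\max(L_\sigma,L_h)$, in agreement with \eqref{gamma}. Put
\[
\|\Theta\|_p=\|X^*\|_p+\|Y^*\|_p+\|(Z,K)\|_p,\qquad
\|D\|_p=\|\zeta\|_p+\|\xi\|_p+\Big\|\int_t^T(|b^0|+|g^0|)ds\Big\|_p+\|(\sigma^0,h^0)\|_p .
\]
An \emph{$L^p$-solution} is a solution with $\|\Theta\|_p<\infty$. The system is \emph{well posed in $L^p$} if every datum with $\|D\|_p<\infty$ has an $L^p$-solution, and any two such solutions satisfy
\begin{equation}\label{Ep}
\|\Theta-\bar\Theta\|_p\le C\|D-\bar D\|_p .
\end{equation}

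\begin{remark}\label{reduce}
(i) If $F\in\F_t$, then $\one_F\Theta$ solves \eqref{fbsde} with datum $\one_FD$. Hence \eqref{Ep} implies its version conditional on $\F_t$.

(ii) The difference $\Theta-\bar\Theta$ solves \eqref{fbsde} with datum $D-\bar D$ and the translated coefficients $b(s,\bar\theta_s+\cdot)-b(s,\bar\theta_s)$, and so on. Translation preserves (A2.1), as well as (A3.1) and (A3.2) below. So it is enough to prove \eqref{Ep} for $\bar\Theta=0$ and $\bar D=0$.
\end{remark}

\subsection{Martingale tools}

The first lemma identifies the terms which are negligible on small intervals.

\begin{lemma}\label{lower}
Let $1<p<\infty$ and $\delta\le1$, and let $x,z,k$ be predictable. Then
\begin{itemize}
\item[\rm(i)] $\|(x,\rho x)\|_p\le\eps\|x^*\|_p$;
\item[\rm(ii)] $\big\|\int_t^T(|z_s|+|k_s|_\rho)ds\big\|_p\le\eps\|(z,k)\|_p$;
\item[\rm(iii)] $\|(|k|_\rho,0)\|_p\le\eps\|(0,k)\|_p$ if $p>2$;
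\item[\rm(iv)] $\|(0,\rho|z|)\|_p\le\eps\|(z,0)\|_p$ if $p<2$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $S_1(k)=\E(\int_t^T|k_s|_\lambda^2ds)^{p/2}$ and $S_2(k)=\E\int_t^T\!\int_E|k|^pd\lambda\,ds$. We use the standard inequalities (see \cite{MR})
\begin{equation}\label{ros}
\|(0,k)\|_p^p\asymp S_1(k)+S_2(k)\quad(p\ge2),\qquad \|(0,k)\|_p^p\le C\min(S_1(k),S_2(k))\quad(p\le2).
\end{equation}
They give (i), because $\rho\in L^p(\lambda)$ for $p\ge2$.

In (ii), the $z$ term is handled by the Cauchy--Schwarz inequality. For the $k$ term let $\chi\ge0$ be bounded, $\chi_s=\E_s\chi$ and $p'=p/(p-1)$. By (i) for $p'$ and Doob's inequality,
\[
\E\Big[\chi\int_t^T|k_s|_\rho\,ds\Big]=\E\int_t^T\!\!\int_E\chi_{s-}\rho|k|\,d\mu\le\|(0,k)\|_p\,\|(0,\rho\chi_-)\|_{p'}\le\eps\|(0,k)\|_p\|\chi\|_{p'} .
\]
Thus (ii) follows by duality.

For the rest, write $\rho=\rho_1+\rho_2$ with $\rho_1=\rho\one_{\{\rho>\eta\}}$. Then $\rho_1$ lies in every $L^r(\lambda)$, and $|\rho_2|_\lambda\to0$ as $\eta\to0$. H\"older's inequality and \eqref{ros} give
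\[
\begin{aligned}
\|(|k|_\rho,0)\|_p&\le C_\eta\delta^{1/2-1/p}S_2(k)^{1/p}+|\rho_2|_\lambda S_1(k)^{1/p}&&(p>2),\\
\|(0,\rho|z|)\|_p&\le\big(C_\eta\delta^{1/p-1/2}+C|\rho_2|_\lambda\big)\|(z,0)\|_p&&(p<2).
\end{aligned}
\]
Choose first $\eta$ and then $\delta$ small.
\end{proof}

Let $N=N_t+I(z,k)$ and $M=I(z',k')$ take values in Euclidean spaces. The inequality of Burkholder and Wang \cite[Theorem 1]{Wa} for differentially subordinate martingales gives
\begin{equation}\label{BW}
\|M_T\|_p\le(p^*-1)\kappa\|N_T\|_p\qquad\text{if }|z'|\le\kappa|z|\text{ and }|k'|\le\kappa|k| .
\end{equation}
For finite $\lambda$ and small $\delta$, the jumps do not cost the factor $p^*-1$.

\begin{lemma}\label{sub}
Let $1<p<\infty$, $|z'|\le L_\sigma|z|$ and $|k'|\le L_h|k|$. Then $\|M_T\|_p\le(\gamma_p+\eps)\|N_T\|_p$, with $\gamma_p$ given by \eqref{gamma}.
\end{lemma}

\begin{proof}
By \eqref{BW} we may assume $\lambda(E)<\infty$, $\gamma_p>0$ and $N_T\in L^p$. Put $c=p^*-1$. After multiplying $N$ by $\gamma_p/c$ we have $|z'|\le|z|$ and $|k'|\le c|k|$, and we must show $\|M_T\|_p\le(c+\eps)\|N_T\|_p$.

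Burkholder's function $\Psi(x,y)=(|y|-c|x|)(|x|+|y|)^{p-1}$ has the following two properties \cite{Bu91}. First, $|y|^p-c^p|x|^p\le p(1-1/p^*)^{p-1}\Psi(x,y)$. Second, where $|x||y|\neq0$, its second derivative in the direction $(u,v)$ is at most $\psi(x,y)(|v|^2-|u|^2)$, for some function $\psi\ge0$.

Fix $\eta\in(0,1)$ and let $\Psi_\eta(w)=\Psi(w)-\eta|w|^p$. This function also has the second property, and $|\nabla\Psi_\eta(w)|\le C|w|^{p-1}$. Append a constant coordinate $a>0$ to each of $N$ and $M$, and call the resulting pair $W$. Then $\Psi_\eta$ is smooth on a neighbourhood of the affine space in which $W$ moves, and $\Psi_\eta(W_t)\le0$.

In It\^o's formula for $\Psi_\eta(W)$, the stochastic integral is a martingale by the BDG inequality, and the continuous second-order term is nonpositive. A jump $w=\Delta W_s$ satisfies $\Psi_\eta(w)\le-\eta|w|^p$, because $|k'|\le c|k|$. Hence, by Young's inequality,
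\[
\begin{aligned}
\Psi_\eta(W_-+w)-\Psi_\eta(W_-)-\nabla\Psi_\eta(W_-)\cdot w
&\le-\eta|w|^p+C\big(|W_-||w|^{p-1}+|W_-|^{p-1}|w|+|W_-|^p\big)\\
&\le C_\eta|W_-|^p .
\end{aligned}
\]
Summing over the atoms of $\mu$ gives $\E\Psi(W_T)\le(\eta+C_\eta\lambda(E)\delta)\,\E(W^*)^p$. Let $a\to0$, and use the first property of $\Psi$ and the BDG inequality:
\[
\E|M_T|^p-c^p\,\E|N_T|^p\le C(\eta+C_\eta\lambda(E)\delta)\,\E|N_T|^p .
\]
Since $\eta$ is arbitrary, the lemma follows.
\end{proof}

We shall also use Garsia's lemma \cite[VI.99]{DeM}. If $V$ is continuous, adapted and increasing with $V_t=0$, and $\chi\ge0$, then for $q\ge1$
\begin{equation}\label{garsia}
\E_\tau[V_T-V_\tau]\le\E_\tau\chi\ \text{ for all stopping times }\tau\quad\Longrightarrow\quad\|V_T\|_q\le q\|\chi\|_q .
\end{equation}

The next lemma is the source of our sharpness results.

\begin{lemma}\label{stair}
Let $q>1$, $t<T$, and let $j_0\ge q$ be an integer. There are real martingales $A,A'$ on $[t,T]$ starting from $(j_0,0)$, and a deterministic function $\iota$ with values $\pm1$, such that:
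\begin{itemize}
\item[\rm(i)] $dA_s=\iota_s\,dA'_s$ and $A_T=(q-1)|A'_T|>0$;
\item[\rm(ii)] $A_T\in L^r$ if and only if $r<q$;
\item[\rm(iii)] there are times $s_j\uparrow T$ and events $F_j$ with $P(F_j)\le Cj^{-q}$, such that $(A,A')$ is bounded on $[t,s_j]$, and $(A_{s_j},A'_{s_j})$ equals $(j,0)$ on $F_j$ and $(A_T,A'_T)$ off $F_j$.
\end{itemize}
The martingales can be taken continuous. If $\lambda(E)=\infty$, they can instead be taken purely discontinuous. For fixed $j_0$, the law of $A_T$ is weakly continuous in $q$.
\end{lemma}

\begin{proof}
Put $\varrho=1-2/q$. Define a discrete martingale $(\alpha,\alpha')$, starting from $(j_0,j_0)$, as follows.
\begin{itemize}
\item From $(j,j)$ it moves to $(j+1,j)$ with probability $2j/(2j+q)$. Otherwise it moves to $(\varrho j,j)$ and stops.
\item From $(j+1,j)$ it moves to $(j+1,j+1)$ with probability $1-q/(2j+2)$. Otherwise it moves to $(j+1,\varrho(j+1))$ and stops.
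\end{itemize}
Both steps have mean zero. The product of the two probabilities is $1-q/j+O(j^{-2})$. So the event $F_j$ of reaching $(j,j)$ has probability $\asymp j^{-q}$, and the process stops with largest coordinate $j$ with probability $\asymp j^{-q-1}$. In that case $A=(\alpha+\alpha')/2$ and $A'=(\alpha-\alpha')/2$ end with $A=j(1-1/q)$ and $|A'|=j/q$. In particular the martingale is bounded in $L^r$ for $1<r<q$, and (ii) holds.

Choose $t=t_0<t_1<\cdots\uparrow T$, and decide step $i$ by an event of the right probability which depends only on the noise in $(t_{i-1},t_i]$. We can always use the increment of $B$. If $\lambda(E)=\infty$, we can instead use $\{\mu(\mathcal I\times E_0)=0\}$ with an interval $\mathcal I\subset(t_{i-1},t_i]$, since $e^{-|\mathcal I|\lambda(E_0)}$ takes every value in $(0,1)$. Extend $A,A'$ to $[t,T]$ as conditional expectations of their terminal values. On $(t_{i-1},t_i]$ only $\alpha$ moves if $i$ is odd, and only $\alpha'$ if $i$ is even. This gives (i), with $\iota=(-1)^{i-1}$ there, and (iii), with $s_j=t_{2(j-j_0)}$. The last assertion follows from the explicit probabilities.
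\end{proof}

\section{Regularity of solutions}

\subsection{Estimates on arbitrary time intervals}

In this subsection $T$ is arbitrary. We start from the usual $L^2$ stability property.
\begin{description}
\item[(A3.1)] There is $C_0$ such that, for every $t\in[0,T)$, any two $L^2$-solutions on $[t,T]$ satisfy $\|\Theta-\bar\Theta\|_2\le C_0\|D-\bar D\|_2$.
\end{description}
By Lemma \ref{cone} below, it follows from the monotonicity condition:
\begin{description}
\item[(A3.2)] There are an $m\times n$ matrix $G$ and constants $\beta_1,\beta_2,\beta\ge0$, with $\beta_1>0$ or $\min(\beta_2,\beta)>0$, such that $\langle G\hat x,\hat\Phi\rangle\ge\beta_1|\hat x|^2$ and, for $k,\bar k\in L^2(\lambda)$,
\[
\langle G\hat b,\hat y\rangle-\langle G\hat x,\hat g\rangle+\langle G\hat\sigma,\hat z\rangle+\int_E\langle G\hat h,\hat k\rangle d\lambda
\le-\beta_1|\hat x|^2-\beta_2|\hat y|^2-\beta(|\hat z|^2+|\hat k|_\lambda^2).
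\]
\end{description}
This is condition (H2.2) of \cite{LW}, with the rank conditions on $G$ absorbed into the constants. For the existence of $L^2$-solutions under it, see Wu \cite{Wu}.

\begin{theorem}\label{gehring}
Assume {\rm(A2.1)} and {\rm(A3.1)}, and let $h$ be independent of $z$. Suppose also that $\sigma$ is independent of $k$, or $\lambda$ has no atoms, or {\rm(A3.2)} holds. Then there is $p_0>2$, depending only on $T,\lambda,\rho$ and the constants in the assumptions, such that any two $L^2$-solutions on $[0,T]$ satisfy \eqref{Ep} for $2<p<p_0$. In particular, for such $p$, an $L^2$-solution with $\|D\|_p<\infty$ is an $L^p$-solution.
\end{theorem}

For $\lambda=0$ the only hypotheses are (A2.1) and (A3.1). The proof needs two lemmas, whose constants do not depend on $p$. For an $L^2$-solution on $[t,T]$ put
\[
\begin{aligned}
\Xi&=|\xi|^2+\Big(\int_t^T(|b^0|+|g^0|)ds\Big)^2+\int_t^T|\sigma^0|^2ds+\int_t^T\!\!\int_E|h^0|^2d\mu,\qquad R_s=(\E_s\Xi)^{1/2},\\
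Q_s^2&=\E_s\Big[\sup_{s\le r\le T}(|X_r|^2+|Y_r|^2)+\int_s^T(|Z_r|^2+|K_r|_\lambda^2)dr\Big].
\end{aligned}
\]
Doob's inequality gives $\|R^*\|_p\le C\|D\|_p$ for $p>2$. Under (A3.1), Remark \ref{reduce}(i) applied on $[s,T]$ yields
\begin{equation}\label{cond}
Q_s\le C(|X_s|+R_s).
\end{equation}
This extends to stopping times, by approximation from the right with finitely valued stopping times and dominated convergence. In particular $|Y_s|\le C(|X_s|+R_s)$ for all $s$, a.s.

\begin{lemma}\label{cone}
Conditions {\rm(A2.1)} and {\rm(A3.2)} imply {\rm(A3.1)}. Moreover, for some $c>0$, every $L^2$-solution satisfies, a.s.\ for all $s$,
\begin{equation}\label{coneq}
\langle GX_s,Y_s\rangle\ge c\beta_1|Y_s|^2-CR_s(|X_s|+R_s).
\end{equation}
The integrands $\sigma^1_s=\sigma(s,0,0,Z_s,0)$ and $h^1_s(e)=h(s,0,0,0,K_s(e),e)$ satisfy, almost everywhere,
\begin{equation}\label{point}
\langle G\sigma^1_s,Z_s\rangle\le-\beta|Z_s|^2,\qquad\langle Gh^1_s(e),K_s(e)\rangle\le-\beta|K_s(e)|^2 .
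\end{equation}
\end{lemma}

\begin{proof}
It\^o's formula, (A3.2) and the Cauchy--Schwarz inequality give $\langle GX_s,Y_s\rangle\ge\Sigma_s^2-CR_sQ_s$, where
\[
\Sigma_s^2=\E_s\Big[\beta_1|X_T|^2+\int_s^T\big(\beta_1|X|^2+\beta_2|Y|^2+\beta(|Z|^2+|K|_\lambda^2)\big)dr\Big].
\]
We have $Q_s\le C(\Sigma_s+|X_s|+R_s)$. If $\beta_1>0$, this follows from the standard $L^2$ estimate for the backward equation and then that for the forward one. The backward estimate also gives $|Y_s|\le C(\Sigma_s+R_s)$ in this case. If $\beta_2,\beta>0$, use the two estimates in the opposite order.

Hence $Q_s^2\le C(|X_s|+R_s)Q_s+C(|X_s|+R_s)^2$, which proves \eqref{cond} and then \eqref{coneq}. By Remark \ref{reduce}(ii), estimate \eqref{cond} at $s=t$ gives (A3.1). For \eqref{point}, apply (A3.2) to the origin and the points $(0,0,Z_s,0)$ and $(0,0,0,K_s\one_{E'})$, where $E'\subset E$ is an arbitrary Borel set.
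\end{proof}

\begin{lemma}\label{jump}
Under the assumptions of Theorem \ref{gehring}, every $L^2$-solution on $[0,T]$ satisfies, a.s.\ for all $s$,
\[
|\Delta X_s|+|\Delta Y_s|\le Ca_s,\qquad\text{where }a_s=|X_{s-}|+|Y_{s-}|+R_s .
\]
\end{lemma}

\begin{proof}
Jumps occur only at atoms $(s,e)$ of $\mu$. There $\Delta Y_s=K_s(e)$, $\Delta X_s=H_s(e):=h(s,\theta_s,e)+h^0_s(e)$, and $|h^0_s(e)|\le R_s$. As $h$ is independent of $z$, we get $|\Delta X_s|\le C(a_s+|\Delta Y_s|)$. It remains to bound $\Delta Y_s$.

Suppose first that (A3.2) holds. Since $|H_s(e)-h^1_s(e)|\le Ca_s$, inequality \eqref{point} gives
\[
\langle GX_s,Y_s\rangle\le-\beta|\Delta Y_s|^2+Ca_s(a_s+|\Delta Y_s|).
\]
With \eqref{coneq} this yields $c\beta_1|Y_s|^2+\beta|\Delta Y_s|^2\le Ca_s(a_s+|\Delta Y_s|)$. The claim follows, because $\beta_1+\beta>0$ and $|\Delta Y_s|\le|Y_s|+a_s$.

In the other two cases we test (A3.1) on the part of the solution which follows a large jump. By the representation of the martingale $R^2$, there is a predictable function $a_s(e)$ which equals $a_s$ at the atoms of $\mu$. Fix $c\ge2$, times $s_1<s_2$ and a set $E_0$ with $\lambda(E_0)<\infty$. Let $\tau$ be the first time at which $\mu$ has an atom in the predictable set
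\[
\{(s,e)\in(s_1,s_2]\times E_0:\ |K_s(e)|>c\,a_s(e)\},
\]
and let $\Gamma$ be the part of this set where $s\le\tau$. Put $J_s=\one_{\{\tau\le s\}}=\int_0^s\!\int_E\one_\Gamma\,d\mu$ and
\[
v^2=\E\big[|\Delta Y_\tau|^2;\tau<\infty\big]=\E\int_0^T\!\!\int_E\one_\Gamma|K|^2d\lambda\,ds<\infty .
\]
By the product rule,
\[
\tilde\Theta=(JX,\ JY,\ J_-Z,\ J_-K+K'),\qquad K'=\one_\Gamma(Y_-+K),
\]
is an $L^2$-solution of \eqref{fbsde}. Its datum is given by $\tilde\zeta=0$, $\tilde\xi=J_T\xi$ and
\[
\begin{aligned}
\tilde b^0&=J_-b^0+\int_E\one_\Gamma(X_-+H)\,d\lambda-b(s,0,0,0,K'),&
\tilde\sigma^0&=J_-\sigma^0-\sigma(s,0,0,0,K'),\\
\tilde g^0&=J_-g^0-\int_EK'\,d\lambda-g(s,0,0,0,K'),&
\tilde h^0&=J_-h^0+\one_\Gamma\big(X_-+H-h(s,0,0,0,K'(e),e)\big).
\end{aligned}
\]
We estimate the contributions to $\|\tilde D\|_2$, with constants independent of $c,s_1,s_2,E_0$.
\begin{itemize}
\item The terms containing $J$ contribute at most $C\,\E[\Xi;\tau<\infty]^{1/2}=C\,\E[R_\tau^2;\tau<\infty]^{1/2}\le Cv/c$.
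\item The other term of $\tilde h^0$ is bounded almost everywhere by $C\one_\Gamma a_s(e)$. It contributes at most $Cv/c$.
\item The other terms of $\tilde b^0$ and $\tilde g^0$ vanish outside $(s_1,s_2]$ and are bounded by $C\lambda(E_0)^{1/2}|\one_\Gamma K_s|_\lambda$. They contribute at most $C(\lambda(E_0)(s_2-s_1))^{1/2}v$.
\item The other term of $\tilde\sigma^0$ contributes at most $C\lambda(E_0)^{1/2}v$. It vanishes if $\sigma$ is independent of $k$.
\end{itemize}
On the other hand, $|Y_\tau|\ge|\Delta Y_\tau|/2$ on $\{\tau<\infty\}$, so that $\|\tilde\Theta\|_2\ge v/2$.

Fix $c$ large, depending only on $C_0$ and the constants above. Then (A3.1) forces $v=0$ whenever $\lambda(E_0)(s_2-s_1)$ is small and, if $\sigma$ depends on $k$, $\lambda(E_0)$ is small too. In both cases under consideration, countably many such rectangles cover $(0,T]\times E$. Hence $|\Delta Y_s|\le c\,a_s$ for all $s$.
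\end{proof}

\begin{proof}[Proof of Theorem \ref{gehring}]
By Remark \ref{reduce}(ii) we take $\bar\Theta=0$. Let $W=|X|+|Y|$ and $S=|\zeta|+R^*$. For $a>0$ put $\tau=\inf\{s:W_s>a\}$, so that $\{\tau\le T\}=\{W^*>a\}$. On this event $W^*=\sup_{s\ge\tau}W_s$. Also $W_\tau\le C(a+S)$, by Lemma \ref{jump} if $\tau>0$ and by \eqref{cond} if $\tau=0$. Thus \eqref{cond} at $\tau$ gives
\[
\E[(W^*)^2;W^*>a]\le C_1\E[a^2+S^2;W^*>a],
\]
where $C_1>1$ does not depend on $a$ or $p$. Integrate against $(p-2)a^{p-3}da$ over $(0,j)$. With $w=W^*\wedge j$ we obtain
\[
\E w^p\le\E[(W^*)^2w^{p-2}]\le C_1\frac{p-2}{p}\,\E w^p+C_1\E[S^2w^{p-2}].
\]
For $p<p_0:=2C_1/(C_1-1)$ the first term on the right can be absorbed. H\"older's inequality and the limit $j\to\infty$ then give $\|W^*\|_p\le C\|S\|_p\le C\|D\|_p$.

By \eqref{cond} and \eqref{garsia}, the same bound holds for $(\int_0^T(|Z|^2+|K|^2_\lambda)ds)^{1/2}$, and hence for $\int_0^T|g(s,\theta_s)|ds$. The backward equation now bounds $\|I(Z,K)^*\|_p$, and so $\|(Z,K)\|_p$.
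\end{proof}

When the system is strongly monotone in $(y,z,k)$, the best exponent can be computed.

\begin{theorem}\label{mono}
Assume {\rm(A2.1)} and {\rm(A3.2)} with $\beta_2,\beta>0$, and let $h$ be independent of $z$. Let $\Lambda\ge\beta$ be a Lipschitz constant both of $G\sigma$ in $z$ and of $Gh$ in $k$, and put
\[
p_c=1+\sqrt{\frac{\Lambda+\beta}{\Lambda-\beta}}\in(2,\infty].
\]
\begin{itemize}
\item[\rm(i)] For $2\le p<p_c$, any two $L^2$-solutions on $[0,T]$ satisfy \eqref{Ep}.
\item[\rm(ii)] Let $\beta<\Lambda$ and $m=n=2$. For $p=p_c$, estimate \eqref{Ep} holds with no constant $C$ of the kind described in Section 2. For $p>p_c$, the $L^2$-solution with a deterministic initial state and otherwise zero datum need not be an $L^p$-solution.
\end{itemize}
\end{theorem}

\begin{proof}
(i) By Lemma \ref{cone} and Remark \ref{reduce}(ii), we may take $p>2$, $\bar\Theta=0$ and $\|D\|_p<\infty$. Put $\kappa=1/(p_c-1)$, so that $(p-1)\kappa<1$. If $|u|\le\Lambda|z|$ and $\langle u,z\rangle\le-\beta|z|^2$, then $-2\Lambda\langle u,z\rangle\ge(\beta/\Lambda)(|u|^2+\Lambda^2|z|^2)$, and therefore
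\begin{equation}\label{cayley}
|u+\Lambda z|\le\kappa|u-\Lambda z| .
\end{equation}
Let $U=GX+\Lambda Y$ and $V=GX-\Lambda Y$. By \eqref{coneq}, for every $\eta>0$,
\begin{equation}\label{UV}
|V_s|\le|U_s|+\eta|X_s|+C_\eta R_s .
\end{equation}

Take a subinterval $[t,t']$ of length $\delta\le1$ with $X_t\in L^p$, and define
\[
\tau=t'\wedge\inf\Big\{s\ge t:\ |X_s|+|Y_s|+\int_t^s(|Z|^2+|K|_\lambda^2)dr>j\Big\}.
\]
In what follows, all processes are considered on $[t,\tau]$, and $\mathcal N$ is the norm $\|\Theta\|_p$ on this interval. By Lemma \ref{jump} and \eqref{cond}, $X^*+Y^*\le C(j+|X_t|+R^*)$. The backward equation then shows that $I(Z,K)^*\in L^p$. Hence $\mathcal N<\infty$.

Write $\mathcal E$ for any quantity bounded by $\eps\mathcal N+C(\|X_t\|_p+\|D\|_p)$. By \eqref{cond}, $\|Y_t\|_p\le\mathcal E$. Put
\[
M=I(G\sigma^1+\Lambda Z,\ Gh^1+\Lambda K),\qquad N=I(G\sigma^1-\Lambda Z,\ Gh^1-\Lambda K).
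\]
We have $|\sigma-\sigma^1|\le L(|X_-|+|Y_-|+|K|_\rho)$ and $|h-h^1|\le L\rho(|X_-|+|Y_-|)$. So Lemma \ref{lower}(i)--(iii) gives $\|U_\tau-M_\tau\|_p+\|V_\tau-N_\tau\|_p\le\mathcal E$. From \eqref{point}, \eqref{cayley} and \eqref{BW} on the one hand, and from \eqref{UV} on the other,
\[
\|M_\tau\|_p\le(p-1)\kappa\|N_\tau\|_p,\qquad
\|N_\tau\|_p\le\|M_\tau\|_p+\eta\mathcal N+C_\eta\|D\|_p+\mathcal E .
\]
Since $(p-1)\kappa<1$ and $M-N=2\Lambda I(Z,K)$, we obtain $\|(Z,K)\|_p\le C\eta\mathcal N+C_\eta\|D\|_p+\mathcal E$. Both equations in \eqref{fbsde}, read forward from $t$, give $\|X^*\|_p+\|Y^*\|_p\le C\|(Z,K)\|_p+\mathcal E$. Altogether,
\[
\mathcal N\le(C\eta+\eps)\mathcal N+C_\eta(\|X_t\|_p+\|D\|_p).
\]
Choose $\eta$ and $\delta$ so that $C\eta+\eps\le1/2$, and let $j\to\infty$. Iterating over consecutive intervals of length $\delta$ proves (i).

(ii) After scaling $G$ we may assume $\Lambda=1$. We take $G=\mathrm{Id}$ and identify $\R^2$ with $\mathbb C$. For $q>p_c$ close to $p_c$, put
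\[
\beta^{(q)}=\frac{(q-1)^2-1}{(q-1)^2+1}>\beta,\qquad t^{(q)}=T-\frac{\beta^{(q)}-\beta}{\beta_2}\in(0,T).
\]
Take the continuous martingales of Lemma \ref{stair} on $[t^{(q)},T]$, with a fixed $j_0>p_c$, and extend them as constants to earlier times. Define
\[
Y_s=A_s-i(q-1)A'_s,\qquad X_s=A_s+i(q-1)A'_s+\beta_2(T-s)Y_s .
\]
Then $dX_s=-\beta_2Y_s\,ds+c_s\,dY_s$, where $c_s=-1$ for $s\le t^{(q)}$ and
\[
c_s=\frac{\iota_s+i(q-1)}{\iota_s-i(q-1)}+\beta_2(T-s)\qquad\text{for }s>t^{(q)} .
\]
The fraction has modulus $1$ and real part $-\beta^{(q)}$. Hence $|c_s|\le1$ and $\operatorname{Re}c_s\le-\beta$. Moreover $Y_T=-i\operatorname{sgn}(A'_T)X_T$.

So we have an $L^2$-solution of the system with
\[
b=-\beta_2y,\qquad\sigma=c_sz,\qquad h=c_sk,\qquad g=0,\qquad\Phi(x)=-i\operatorname{sgn}(A'_T)x
\]
and $\zeta=j_0(1+\beta_2T)$. This system satisfies the assumptions with constants independent of $q$. Since $|Y_T|\ge A_T$, the solution is not in $L^p$ when $q\le p$. Finally, $\|Y_T\|_{p_c}\to\infty$ as $q\downarrow p_c$, by Fatou's lemma and Lemma \ref{stair}(ii).
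\end{proof}

\subsection{Sharp well-posedness and moment estimates on small time intervals}

We now drop (A3.1) and (A3.2), and come to the main result.

\begin{theorem}\label{small}
Let $1<p<\infty$ and assume {\rm(A2.1)}. Suppose that $h$ is independent of $z$ if $p>2$, and that $\sigma$ is independent of $k$ if $p<2$. If
\[
\gamma_pL_\Phi<1,
\]
then there is $\delta_p>0$, depending only on $p,\lambda,\rho$ and the Lipschitz constants, such that \eqref{fbsde} is well posed in $L^p$ whenever $T-t\le\delta_p$.
\end{theorem}

No smallness is required of the dependence of $\sigma$ on $k$ when $p>2$, or of $h$ on $z$ when $p<2$.

\begin{proof}
Consider triples $\pi=(X,Y,\chi)$, where $\chi\in L^p(\F_T;\R^m)$ and $X,Y$ are c\`adl\`ag and adapted with $\nu(\pi):=\|X^*\|_p+\|Y^*\|_p<\infty$. Define $(Z,K)$ by $\E_s\chi=\E_t\chi+I_s(Z,K)$, so that $\|(Z,K)\|_p\le C\|\chi\|_p$. Evaluate $b,\sigma,h,g$ at $\theta=(X_-,Y_-,Z,K)$, and define $\pi'=(X',Y',\chi')$ by
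\[
\begin{gathered}
X'_s=\zeta+\int_t^s(b+b^0)dr+I_s(\sigma+\sigma^0,h+h^0),\\
\chi'=\Phi(X'_T)+\xi+\int_t^T(g+g^0)dr,\qquad Y'_s=\E_s\chi'-\int_t^s(g+g^0)dr .
\end{gathered}
\]
The fixed points of $\pi\mapsto\pi'$ correspond exactly to the $L^p$-solutions, through $\chi=Y_t+I_T(Z,K)$.

Take two triples and the same datum. By Lemma \ref{lower}(ii),
\[
\Big\|\int_t^T(|\hat b|+|\hat g|)dr\Big\|_p\le\eps\big(\|\hat\chi\|_p+\nu(\hat\pi)\big).
\]
For $p\ne2$, change the arguments one at a time to write $(\hat\sigma,\hat h)=(\sigma',h')+(\sigma'',h'')$, where
\[
\begin{aligned}
|\sigma'|&\le L_\sigma|\hat Z|,&|\sigma''|&\le L\big(|\hat X_-|+|\hat Y_-|+\one_{\{p>2\}}|\hat K|_\rho\big),\\
|h'|&\le L_h|\hat K|,&|h''|&\le L\rho\big(|\hat X_-|+|\hat Y_-|+\one_{\{p<2\}}|\hat Z|\big).
\end{aligned}
\]
Apply Lemma \ref{sub} with $N_s=\E_s\hat\chi$ to the first pair, and Lemma \ref{lower}(i), (iii), (iv) to the second. This gives
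\begin{equation}\label{key}
\|I_T(\hat\sigma,\hat h)\|_p\le(\gamma_p+\eps)\|\hat\chi\|_p+\eps\,\nu(\hat\pi).
\end{equation}
For $p=2$, let $(\sigma',h')$ be the increment due to $(z,k)$ jointly. Then \eqref{key} follows from It\^o's isometry and the definition of $\gamma_2$.

In all cases, using Doob's inequality for the second estimate, we conclude that
\[
\|\hat\chi'\|_p\le(\gamma_pL_\Phi+\eps)\|\hat\chi\|_p+\eps\,\nu(\hat\pi),\qquad
\nu(\hat\pi')\le C_1\|\hat\chi\|_p+\eps\,\nu(\hat\pi).
\]
The image of $\pi=0$ has norm at most $C\|D\|_p$, so the same estimates show that the map is well defined. Fix $\eta>0$ with $\gamma_pL_\Phi+C_1\eta<1$. For small $\delta$, the map is a contraction in the complete norm $\|\chi\|_p+\eta\,\nu(\pi)$, with a ratio independent of $D$. Replacing $D$ by $\bar D$ moves the image of any triple by at most $C\|D-\bar D\|_p$. The fixed points therefore satisfy \eqref{Ep}.
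\end{proof}

The condition cannot be weakened, even to an equality.

\begin{theorem}\label{sharp}
Let $1<p<\infty$ and $t<T$. Let $L_\sigma,L_h,L_\Phi$ satisfy $\gamma_pL_\Phi\ge1$, with $\gamma_p$ given by \eqref{gamma}. Then there is a linear system with $m=n=1$, satisfying {\rm(A2.1)} with these constants and $L=0$, for which \eqref{Ep} fails for every finite $C$.

Suppose moreover that $p>2$, and that either $\lambda(E)=\infty$ or $(p-1)L_\sigma L_\Phi\ge1$. Then, for a deterministic initial state and otherwise zero datum, this system has a unique $L^2$-solution and no $L^p$-solution.
\end{theorem}

\begin{proof}
We take $b=g=0$. One of the following holds:
\begin{itemize}
\item[(a)] $(p^*-1)\kappa L_\Phi\ge1$ with $\kappa=L_\sigma$;
\item[(b)] $\lambda(E)=\infty$ and $(p^*-1)\kappa L_\Phi\ge1$ with $\kappa=L_h$;
\item[(c)] $0<\lambda(E)<\infty$ and $L_hL_\Phi\ge1$.
\end{itemize}

In cases (a) and (b) use Lemma \ref{stair} with $q=p$. In case (a), take the continuous martingales, $\sigma=\kappa\iota_sz$ and $h=0$. In case (b), take the purely discontinuous ones, $\sigma=0$ and $h=\kappa\iota_sk$. Put
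\[
\Phi(x)=\frac{\operatorname{sgn}(A'_T)}{(p^*-1)\kappa}\,x,\qquad
(X,Y)=\begin{cases}(A,\,A'/\kappa)&\text{if }p\ge2,\\ (A',\,A/\kappa)&\text{if }p<2.\end{cases}
\]
Then $\Phi$ is $L_\Phi$-Lipschitz, $dX=\kappa\iota\,dY$ and $Y_T=\Phi(X_T)$.

The pair stopped at $s_j$ is bounded. It solves the system with a fixed initial state and the terminal term $\xi_j=Y_{s_j}-\Phi(X_{s_j})$. By Lemma \ref{stair}(iii), $|\xi_j|\le Cj\one_{F_j}$, so the data are bounded in $L^p$. But $\|X_{s_j}\|_p+\|Y_{s_j}\|_p\to\infty$, by Fatou's lemma and Lemma \ref{stair}(ii). Thus \eqref{Ep} fails.

If $p>2$, the unstopped pair gives an $L^2$-solution which is not in $L^p$. For the difference of two $L^2$-solutions, It\^o's isometry gives $\|\hat X_T\|_2\le\kappa\|\hat Y_T\|_2\le(p-1)^{-1}\|\hat X_T\|_2$. Hence this $L^2$-solution is unique.

In case (c), take $\sigma=0$, $h=L_hk$ and $\Phi(x)=x/L_h$. For every bounded predictable $K$, the pair $Y=I(0,K)$, $X=L_hY$ gives an $L^p$-solution with zero datum.
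\end{proof}

\begin{remark}\label{cross}
The two structural restrictions in Theorem \ref{small} are also necessary, however small the Lipschitz constants are. Let $m=n=d=1$, $\eta>0$ and $|\rho|_\lambda>0$. Coefficients and data which are not mentioned are zero.

(i) Let $h=\eta\rho(e)z$, and let $t'$ be the midpoint of $[t,T]$. Choose $f\in L^2(t,t')$ which is not $p$-integrable near $t$ for any $p>2$. Let $\tau$ be the first time at which $|\int_t^sf\,dB|=1$, or $t'$ if that is earlier, and put $g^0=\one_{(t',T]}\int_t^\tau f\,dB$. The datum is bounded, and the $L^2$-solution has $Z=(T-t')f\one_{(t,\tau]}$ and $K=0$. Since $\tau>t$ a.s., we have $\int_t^T|Z|^pds=\infty$. By \eqref{ros}, $X^*\notin L^p$ for every $p>2$.

Adding $-y,-z,-k$ to $b,\sigma,h$ makes the system satisfy (A3.2) for small $\eta$. It changes neither $(Y,Z,K)$ nor the jumps of $X$, and the conclusion persists. So Theorems \ref{gehring} and \ref{mono} also fail if $h$ may depend on $z$.

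(ii) Let $p<2$ and $\sigma=\eta\int_E\rho k\,d\lambda$. Take $\xi=I_T(0,f\one_{E_0})$, where $f\in L^p(t,T)\setminus L^2(t,T)$, $0<\lambda(E_0)<\infty$ and $\rho>0$ on $E_0$. Then $\xi\in L^p$ by \eqref{ros}. An $L^p$-solution would have $K=f\one_{E_0}$, and hence $\int_t^T|\sigma|^2ds=\infty$. So there is none.
\end{remark}

The examples in cases (a) and (b) of Theorem \ref{sharp} have a random terminal function. If the terminal function is deterministic, as in \cite{LW}, the moment estimates hold under a condition which does not involve $p$. We assume:
\begin{description}
\item[(A3.3)] The function $\phi=\Phi+\xi$ is deterministic, $|\xi|+|b^0_s|+|g^0_s|+|\sigma^0_s|+|h^0_s|_\lambda\le L$, and
\[
|h(s,x,y,z,k,e)+h^0_s(e)|\le L(1+|x|+|y|)+\gamma_2|k| .
\]
\end{description}
The last inequality is weaker than (H3.4) of \cite{LW}. By Remark \ref{cross}(i), it cannot be omitted.

\begin{theorem}\label{det}
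Assume {\rm(A2.1)}, {\rm(A3.3)} and $\gamma_2L_\Phi<1$. For every $p\ge2$ there are $\delta_p>0$ and $C_p$ such that, if $\delta=T-t\le\delta_p$ and $\zeta\in L^2(\F_t)$, the $L^2$-solution satisfies, a.s.,
\begin{itemize}
\item[\rm(i)] $\E_t\big[\sup_{t\le s\le T}|X_s-\zeta|^p+\sup_{t\le s\le T}|Y_s-\phi(\zeta)|^p\big]\le C_p\,\delta\,(1+|\zeta|^p)$;
\item[\rm(ii)] $\E_t\big(\int_t^T(|Z_s|^2+|K_s|_\lambda^2)ds\big)^{p/2}\le C_p\,\delta^{p/2}(1+|\zeta|^p)$.
\end{itemize}
\end{theorem}

These bounds contain the three estimates of \cite[Theorem 3.4]{LW}. The condition $\gamma_2L_\Phi<1$ is sharp. Indeed, for $\sigma=z$ and $\Phi(x)=x$, every square integrable Brownian martingale $X=Y$ starting from $0$ is a solution with zero datum.

\begin{proof}
Take $\delta\le1$ so small that Theorem \ref{small} applies with $p=2$, and fix $s\in[t,T]$. As $\phi(X_s)$ is $\F_s$-measurable, $(X-X_s,Y-\phi(X_s),Z,K)$ solves on $[s,T]$ the system with coefficients translated by $(X_s,\phi(X_s),0,0)$. Its initial and terminal data vanish. The other data are bounded by $C(1+|X_s|)$, in the norm $|\cdot|_\lambda$ for the jump term. By Theorem \ref{small} and Remark \ref{reduce}(i),
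\begin{equation}\label{osc}
\E_s\Big[\sup_{s\le r\le T}\big(|X_r-X_s|^2+|Y_r-\phi(X_s)|^2\big)+\int_s^T(|Z|^2+|K|_\lambda^2)dr\Big]\le C_1\delta(1+|X_s|)^2 .
\end{equation}
As before, this extends to stopping times. In particular, a.s.\ for all $s$,
\begin{equation}\label{near}
|Y_s-\phi(X_s)|\le C\sqrt\delta\,(1+|X_s|).
\end{equation}
From \eqref{near} and (A3.3) we obtain
\[
|\Delta Y_s|\le(L_\Phi+C\sqrt\delta)|\Delta X_s|+C(1+|X_{s-}|),\qquad
|\Delta X_s|\le\gamma_2|\Delta Y_s|+C(1+|X_{s-}|).
\]
Since $\gamma_2L_\Phi<1$, for small $\delta$ these give $1+|X_s|\le C_2(1+|X_{s-}|)$, with $C_2\ge1$.

Define $\tau_0=t$ and
\[
\tau_{j+1}=\inf\{s\in(\tau_j,T]:|X_s-X_{\tau_j}|>1+|X_{\tau_j}|\},\qquad\inf\emptyset=\infty .
\]
By \eqref{osc} and Chebyshev's inequality, $P(\tau_j<\infty\mid\F_t)\le(C_1\delta)^j$. By the jump bound, $1+|X_{\tau_j}|\le(2C_2)^j(1+|\zeta|)$ on $\{\tau_j<\infty\}$. Hence $(X-\zeta)^*\le3(2C_2)^j(1+|\zeta|)$ on $\{\tau_j<\infty=\tau_{j+1}\}$. On $\{\tau_1=\infty\}$ we have $(X-\zeta)^*\le1+|\zeta|$, and there we use \eqref{osc}. Therefore
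\[
\E_t\big[((X-\zeta)^*)^p\big]\le(1+|\zeta|)^p\Big(C_1\delta+3^p\sum_{j\ge1}\big((2C_2)^pC_1\delta\big)^j\Big).
\]
This is at most $C_p\delta(1+|\zeta|^p)$ once $(2C_2)^pC_1\delta\le1/2$. Together with \eqref{near}, it proves (i).

For (ii), let $F\in\F_t$. By \eqref{osc}, we may apply \eqref{garsia} with $q=p/2$,
\[
V_s=\one_F\int_t^s(|Z|^2+|K|_\lambda^2)dr,\qquad\chi=C_1\delta\,\one_F(1+X^*)^2 .
\]
Now use (i) and the arbitrariness of $F$.
\end{proof}

\begin{remark}
The length $\delta_p$ in Theorem \ref{det} must depend on $p$, even for $\phi=0$. Place the example (a) of Theorem \ref{sharp}, with $p>2$, on the first half of $[t,T]$, and write its terminal function as $x\mapsto\varpi x$. On the second half take $\sigma=0$ and $g=2\varpi x/\delta$, and end with $\phi=0$. The process $X$ is unchanged on the first half and constant afterwards, so $X^*\notin L^p$. The generator is $L$-Lipschitz as soon as $\delta\ge2/((p-1)L_\sigma L)$.
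\end{remark}

\begin{remark}
Three cases are not covered. On arbitrary intervals we have not treated $p<2$. We do not know whether Theorem \ref{gehring} holds for non-monotone systems in which $\sigma$ depends on $k$ and $\lambda$ has atoms. Finally, we have not determined the sharp condition when $\sigma$ is Lipschitz in $k$ only for the norm $|\cdot|_\lambda$.
\end{remark}

\end{document}
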